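\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\dom}{domdim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Higher Auslander algebras of extremal defect}
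\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the gendo-symmetric algebras of finite global dimension with a single non-injective indecomposable projective module. If such an algebra is connected and has $s$ simple modules, its global and dominant dimensions equal $2s-2$. Thus Yamagata's conjecture holds for these algebras, although it fails without the assumption on the global dimension. We also classify the positively graded higher Auslander algebras with symmetric Cartan matrix and a single indecomposable projective-injective module. We do not settle Yamagata's conjecture for arbitrary higher Auslander algebras.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field, $\Lambda$ a finite-dimensional $k$-algebra and $d\geq 1$ an integer.
A $\Lambda$-module $M$ is {\em $d$-cluster tilting} \cite{Iyama07a} if, for each module $Y$, the three conditions
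\[
Y\in\add M,\qquad \Ext^i_\Lambda(M,Y)=0\ \ (0<i<d),\qquad \Ext^i_\Lambda(Y,M)=0\ \ (0<i<d)
\]
are equivalent. By \cite{Iyama07}, the endomorphism algebras of such modules are exactly the algebras $\Gamma$ with
\begin{equation}\label{eq:Auslander}
\gl\Gamma\leq d+1\leq\dom\Gamma .
\end{equation}
A non-semisimple algebra satisfying (\ref{eq:Auslander}) for some $d\geq 1$ is a {\em higher Auslander algebra}. Both dimensions are then equal to $d+1$.

Yamagata \cite{Yamagata96} conjectured that the dominant dimension of a non-self-injective algebra is bounded by a function of the number $s$ of its simple modules.
For Nakayama algebras, Marczinzik \cite{Marczinzik18} obtained the bound $2s-2$.
In general the conjecture is false: the recent preprint \cite{OpenAI26} constructs a symmetric algebra $\Lambda$ with a non-projective module $X$ such that $\Ext^{>0}_\Lambda(X,X)=0$. One may take $X$ indecomposable, and $\End_\Lambda(\Lambda\oplus X)$ has infinite dominant dimension.
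Its global dimension is infinite as well, so the following case of the conjecture is not affected.

\begin{problem}\label{problem}
Is the global dimension of a higher Auslander algebra bounded by a function of the number of its simple modules?
\end{problem}

Finiteness of the global dimension alone gives no such bound, even for $s=2$, by examples of Green, cf.~\cite{HappelZacharia13}.
The bound $2s-2$ is known for Nakayama algebras \cite{Gustafson85} and for quasi-hereditary algebras \cite{DlabRingel89}.
Higher Auslander algebras have been studied among Nakayama algebras by Madsen--Marczinzik--Zaimi \cite{MMZ20}, and among representation-finite gendo-symmetric biserial algebras by Chan--Marczinzik \cite{ChanMarczinzik19}.
Darp\"o--Kringeland \cite{DarpoKringeland21} determined which representation-finite symmetric algebras admit $d$-cluster tilting modules.

In this article we make no assumption on the representation type and do not assume quasi-heredity. We restrict instead the {\em defect} of $\Gamma$, i.e.~the number of its indecomposable projective modules which are not injective. For a higher Auslander algebra it lies between $1$ and $s-1$, and we study these two extreme values.

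An algebra is {\em gendo-symmetric} \cite{FangKoenig16} if it has the form $\End_\Lambda(\Lambda\oplus X)$ with $\Lambda$ symmetric. The counterexample above is gendo-symmetric of defect one. Our first result describes all algebras of finite global dimension in this class.
We say that an indecomposable non-projective module {\em lies at the boundary} if the middle term of the almost split sequence starting in it has at most one non-projective indecomposable summand.

\begin{theorem}[Theorem~\ref{thm:classification}]\label{intro:A}
Let $\Lambda$ be a connected symmetric algebra and $X$ an indecomposable non-projective $\Lambda$-module. Let $s$ be the number of simple modules over $\Gamma=\End_\Lambda(\Lambda\oplus X)$. The following are equivalent:
\begin{itemize}
\item[(1)] $\Gamma$ has finite global dimension;
\item[(2)] $\Gamma$ is a higher Auslander algebra;
\item[(3)] $\Lambda$ is a Brauer tree algebra of multiplicity one and $X$ lies at the boundary.
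\end{itemize}
In this case we have $\gl\Gamma=\dom\Gamma=2s-2$.
\end{theorem}

The examples in (3) are known \cite{ChanMarczinzik19,DarpoKringeland21}. The new assertion is that there are no others, and in particular none with $\Lambda$ representation-infinite.
We deduce it from a statement valid in any defect: if $\Lambda$ is self-injective and $\Lambda\oplus X$ is a $d$-cluster tilting module which is stable under the Nakayama functor and has semisimple stable endomorphism algebra, then $(d+1)\,|X|=2\,|\Lambda|$, cf.~Theorem~\ref{thm:count}.

Higher Auslander algebras of defect $s-1$ correspond to cluster tilting modules over local algebras.
Marczinzik--Owens \cite{MarczinzikOwens25} found the first such module with $d\geq2$, and raised the possibility that local self-injective algebras have none.
We call a graded algebra $\Gamma=\bigoplus_{i\geq0}\Gamma_i$ {\em positively graded} if $\Gamma_0$ is semisimple.

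\begin{theorem}[Theorem~\ref{thm:local}]\label{intro:B}
Let $\Gamma$ be a positively graded higher Auslander algebra with $s$ simple modules and defect $s-1$. If the Cartan matrix of $\Gamma$ is symmetric, then $\Gamma$ is the Auslander algebra of $k[x]/(x^s)$.
\end{theorem}

The Cartan matrix is symmetric whenever $\Gamma$ has a duality fixing the simple modules. It is also symmetric if $s=2$. We obtain that a connected positively graded algebra with two simple modules, finite global dimension and a non-zero projective-injective module has global dimension at most two, cf.~Corollary~\ref{cor:two}.

These results fall short of a full solution of Problem~\ref{problem}. We do not know the answer for gendo-symmetric algebras of arbitrary defect, nor for algebras with two simple modules which are neither gendo-symmetric nor positively graded.

\subsection*{Conventions}
Algebras are basic and finite-dimensional over $k$, and modules are finite-dimensional right modules. We write $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. We put $D=\Hom_k(-,k)$, denote the Nakayama functor by $\nu$, and put $\tau_d=\tau\Omega^{d-1}$.
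If $\Lambda$ is self-injective, its stable module category is triangulated with suspension $[1]=\Omega^{-1}$ and Serre functor $\nu[-1]$. We have $\tau=\nu[-2]$ and $\tau_d=\nu[-d-1]$ on this category. For Auslander--Reiten triangles we refer to \cite[I.4]{Happel88}.

We use two theorems of Iyama \cite{Iyama07,Iyama07a}.
\begin{itemize}
\item[(I1)] A generator-cogenerator $M$ is $d$-cluster tilting if and only if $\Gamma=\End_\Lambda(M)$ satisfies (\ref{eq:Auslander}). In this case every $\Lambda$-module has a finite resolution by modules in $\add M$, and the projective-injective $\Gamma$-modules form $\add\Hom_\Lambda(M,D\Lambda)$.
\item[(I2)] If $M$ is $d$-cluster tilting, then $\tau_d$ maps the non-projective indecomposable summands of $M$ bijectively to the non-injective ones.
\end{itemize}

\section{Algebras of defect one}
We first show that in defect one the condition on the dominant dimension comes for free. This elementary observation may be known to experts.

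\begin{proposition}\label{prop:defectone}
Let $\Gamma$ be an algebra of defect one such that $\Gamma_\Gamma$ has finite injective dimension $g$. Then $\dom\Gamma=g$.
\end{proposition}
\begin{proof}
Let $P$ be the non-injective indecomposable projective module and $I$ the non-projective indecomposable injective module. Take a minimal injective coresolution
\[
0\to P\to I^0\to\cdots\to I^g\to0 .
\]
Then $g\geq1$, and $I^g$ is a non-zero module in $\add I$. Let $j$ be minimal such that $I$ is a summand of $I^j$, so that $\dom\Gamma=j\leq g$. Put $Y=\Omega^{-j}P$.
The modules $I^0,\ldots,I^{j-1}$ are projective, so $Y$ has projective dimension at most $j$. Hence
\[
\Ext^i_\Gamma(Y,Y)\cong\Ext^{i+j}_\Gamma(Y,P)=0\qquad\text{for }i>0 .
\]
Suppose that $j<g$. The simple module $S=\soc I$ embeds in $Y$. Since $Y$ has injective dimension $g-j$, the map $\Ext^{g-j}_\Gamma(Y,Y)\to\Ext^{g-j}_\Gamma(S,Y)$ is surjective. By minimality its target is $\Hom_\Gamma(S,I^g)\neq0$. This is a contradiction.
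\end{proof}

\begin{theorem}\label{thm:count}
Let $\Lambda$ be a connected non-semisimple self-injective algebra and $\Lambda\oplus X$ a basic $d$-cluster tilting module. Assume that $\nu X\cong X$ and that $\sEnd_\Lambda(X)$ is semisimple. Then the following statements hold:
\begin{itemize}
\item[(a)] $\Lambda$ is representation-finite of tree class $A$;
\item[(b)] for each $j\in\Z$, the indecomposable summands of $\Omega^jX$ lie at the boundary and have simple top;
\item[(c)] $(d+1)\,|X|=2\,|\Lambda|$.
\end{itemize}
\end{theorem}

The proof will follow three lemmas, in which we keep these assumptions. It uses a subadditive function on the stable Auslander--Reiten quiver, a technique going back to Happel--Preiser--Ringel \cite{HPR80} and Webb \cite{Webb82}.

Let $\C$ be the stable module category of $\Lambda$. We represent its objects by modules without projective summands. Put $n=d+1$ and $S=\Lambda/\rad\Lambda$. For $Y\in\C$ we have
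\begin{equation}\label{eq:topsoc}
\sHom(Y,S)=\Hom_\Lambda(Y,S),\qquad \sHom(S,Y)=\Hom_\Lambda(S,Y).
\end{equation}
By (I2) we have $\nu X[-n]\cong X$, and hence $X[n]\cong X$. We put
\[
W=\bigoplus_{j=0}^{n-1}X[j],\qquad h(Y)=\dim\sHom(W,Y).
\]
Since $W[1]\cong W\cong\nu W$, the function $h$ is invariant under $[1]$ and under $\tau$.
For an indecomposable object $Y$ of $\C$, we denote its Auslander--Reiten triangle by
\[
Y\longrightarrow E_Y\longrightarrow\tau^{-1}Y\xrightarrow{\ \delta_Y\ }Y[1].
\]

\begin{lemma}\label{lem:h}
Let $Y$ be an indecomposable object of $\C$.
\begin{itemize}
\item[(a)] If $Y\in\add W$, then $h(Y)=2$.
\item[(b)] We have $h(Y)\geq2$.
\item[(c)] We have $h(E_Y)\leq2h(Y)$. If $Y\in\add W$, then $h(E_Y)\leq2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let us show (a). We may assume that $Y$ is a summand of $X$. Since $\sEnd_\Lambda(X)$ is basic and semisimple, the spaces
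\[
\sHom(X,Y)\quad\text{and}\quad\sHom(X[1],Y)\cong D\sHom(Y,\nu X)
\]
are one-dimensional. For $2\leq j\leq n-1$ we have $\sHom(X[j],Y)\cong\Ext^{n-j}_\Lambda(X,Y)=0$.

Let us show (b). Suppose that $h(Y)\leq1$. After shifting $Y$, we may assume that $\sHom(X[j],Y)=0$ for all $j\not\equiv0$ modulo $n$. Then $\Ext^i_\Lambda(X,Y)=0$ for $0<i<d$. So $Y\in\add X$, which contradicts (a).

Let us show (c). Let $\rho$ be the rank of $\sHom(W,\delta_Y)$. As $W[1]\cong W$, it is also the rank of $\sHom(W,\delta_Y[-1])$. The long exact sequence therefore gives $h(E_Y)=2h(Y)-2\rho$. If $Y\in\add W$, then $\tau^{-1}Y\in\add W$, and $\rho\geq1$ because $\delta_Y\neq0$.
\end{proof}

\begin{lemma}\label{lem:finite}
The algebra $\Lambda$ is representation-finite, and $h(Y)=2$ for every indecomposable object $Y$ of $\C$.
\end{lemma}
\begin{proof}
Call an indecomposable object $Y$ {\em good} if $h$ takes the value $2$ on $Y$ and on each indecomposable summand of $E_Y$. This property is invariant under $\tau^{\pm1}$. By Lemma~\ref{lem:h}, the indecomposable summands of $X$ are good.

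Let $Y$ be good and $Y'$ an indecomposable summand of $E_Y$. Then $E_{Y'}\cong\tau^{-1}Y\oplus Y''$ for some $Y''$, and $h(Y'')\leq 4-2=2$ by Lemma~\ref{lem:h}~(c). By Lemma~\ref{lem:h}~(b), either $Y''=0$, or $Y''$ is indecomposable with $h(Y'')=2$. So $Y'$ is good.
Thus the non-projective successors of a good module in the Auslander--Reiten quiver are good. Applying $\tau$, we see that its non-projective predecessors are good too.
The only neighbours of an indecomposable projective module $P$ are $\rad P$ and $\tau^{-1}\rad P$. Hence the good modules, together with the projectives whose radical is good, form a non-empty union of components of the Auslander--Reiten quiver of $\Lambda$.

By (I1), the object $S$ is a finite iterated extension of objects in $\add W$. So there is a constant $c$ with $\dim\sHom(S,Y)\leq c\,h(Y)$ for all $Y$. By (\ref{eq:topsoc}), the socle of a good module has dimension at most $2c$, and so the module has dimension at most $2c\dim\Lambda$.
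By a theorem of Auslander \cite[Theorem VI.1.4]{ARS95}, if the Auslander--Reiten quiver of a connected algebra has a component whose modules have bounded length, then this component is finite and is the whole quiver. The lemma follows.
\end{proof}

The next proof uses a ladder of almost split morphisms as in Igusa--Todorov \cite{IgusaTodorov84}.

\begin{lemma}\label{lem:top}
Each indecomposable object $Y\in\add W$ has simple top.
\end{lemma}
\begin{proof}
Put $Y_1=Y$, $V_1=0$ and $f_1=\mathrm{id}_Y$. As long as $Y_i\neq0$, we construct an Auslander--Reiten triangle
\[
Y_i\xrightarrow{\ \binom{u_i}{v_i}\ }Y_{i+1}\oplus V_i\xrightarrow{\ (p_i\ q_i)\ }\tau^{-1}Y_i\longrightarrow Y_i[1]
\]
such that $v_if_i=0$ and $Y_{i+1}$ is zero or indecomposable, and we put $f_{i+1}=u_if_i$.
For $i=1$ this is possible by Lemma~\ref{lem:h}. Assume that the $i$-th triangle is given and that $Y_{i+1}\neq0$. The morphism $p_i$ is irreducible, so it is a component of a minimal left almost split morphism. We may thus choose the next triangle with $V_{i+1}=\tau^{-1}Y_i$ and $v_{i+1}=p_i$. Then
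\[
v_{i+1}f_{i+1}=p_iu_if_i=-q_iv_if_i=0 .
\]
By Lemmas~\ref{lem:h} and~\ref{lem:finite} we have $h(Y_{i+2})\leq2$, so $Y_{i+2}$ is zero or indecomposable. This completes the construction.

If $Y_i$ is non-zero and not simple, every morphism $Y_i\to S$ factors through $\binom{u_i}{v_i}$. Since $v_if_i=0$, we get
\[
\sHom(Y_i,S)\,f_i=\sHom(Y_{i+1},S)\,f_{i+1}.
\]
For $i=1$ the left hand side is $\sHom(Y,S)\neq0$. Since $\Lambda$ is representation-finite, the radical of $\C$ is nilpotent, and some $f_i$ vanishes. So some $Y_i$ is simple. For the first such $i$ we have $\sHom(Y,S)=\sHom(Y_i,S)f_i$, which has dimension at most one. We conclude by (\ref{eq:topsoc}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemmas~\ref{lem:h} and~\ref{lem:finite}, the algebra $\Lambda$ is representation-finite and each $E_Y$ has at most two indecomposable summands, counted with multiplicity. So the tree class is a finite tree without branch vertices, which proves (a). Statement (b) follows from Lemmas~\ref{lem:h} and~\ref{lem:top}.
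For (c), we compute $h(S)$ in two ways. Lemma~\ref{lem:finite} gives $h(S)=2\,|\Lambda|$. The object $W$ is a direct sum of $n\,|X|$ indecomposables, so Lemma~\ref{lem:top} gives $h(S)=n\,|X|$.
\end{proof}

For the classification we need two classical facts. A connected non-semisimple representation-finite symmetric algebra of tree class $A$ is a Brauer tree algebra \cite{GabrielRiedtmann79,Riedtmann80}. If the tree has $e$ edges and multiplicity $\mu$, the stable category is triangle equivalent to that of the symmetric Nakayama algebra $N_{e,\mu}$ with $e$ simple modules and Loewy length $e\mu+1$ \cite{Rickard89}.
The $N_{e,\mu}$-modules at the boundary are the simple modules and their syzygies. They form a single $\Omega$-orbit.

\begin{theorem}\label{thm:classification}
Let $\Lambda$ be a connected symmetric algebra, $X$ an indecomposable non-projective $\Lambda$-module, $\Gamma=\End_\Lambda(\Lambda\oplus X)$ and $s=|\Gamma|$. The following are equivalent:
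\begin{itemize}
\item[(1)] $\gl\Gamma<\infty$;
\item[(2)] $\Gamma$ is a higher Auslander algebra;
\item[(3)] $\Lambda$ is a Brauer tree algebra of multiplicity one and $X$ lies at the boundary.
\end{itemize}
They imply that $\gl\Gamma=\dom\Gamma=2s-2$.
\end{theorem}
\begin{proof}
As $\Lambda\oplus X$ is a generator-cogenerator with one non-injective summand, $\Gamma$ has defect one and $\dom\Gamma\geq2$. If the global dimension is finite, it equals the injective dimension of $\Gamma_\Gamma$. So (1) and (2) are equivalent by Proposition~\ref{prop:defectone}.

Assume (2), and put $n=d+1=\gl\Gamma$ and $e=|\Lambda|=s-1$. By (I1), the module $\Lambda\oplus X$ is $d$-cluster tilting.
Over an algebraically closed field, the quiver of an algebra of finite global dimension has no loops \cite{Igusa90}. The local algebra $\sEnd_\Lambda(X)$ is a quotient of $\Gamma$, so its quiver has no loops either, and it equals $k$.
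Since $\Lambda$ is symmetric, we have $\nu X\cong X$. Theorem~\ref{thm:count} now shows that $n=2e=2s-2$, that $\Lambda$ is a Brauer tree algebra, and that $X$ lies at the boundary.

Let us show that the multiplicity $\mu$ is one. The cluster tilting property of $\Lambda\oplus X$ depends only on the object $X$ of the stable category and is invariant under shifts. So we may assume that $\Lambda=N_{e,\mu}$ and that $X$ is simple. The simple modules are then $\tau^iX=X[-2i]$ for $i\in\Z/e\Z$. Let $Y$ be the uniserial module of length $e$ with socle $X$. Its top is $\tau X$. By (\ref{eq:topsoc}), the space $\sHom(X[-2i],Y)$ vanishes unless $i\equiv0$, and
\[
\sHom(X[-2i+1],Y)\cong D\sHom(Y,X[-2i])
\]
vanishes unless $i\equiv1$ modulo $e$. Thus $\sHom(X[j],Y)=0$ unless $j\equiv0,-1$ modulo $n$. It follows that $\Ext^i_\Lambda(X,Y[1])=0$ for $0<i<d$, and so $Y\cong\Omega X$. Comparing lengths gives $e=e\mu$. This proves (3).

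Assume (3). By \cite[Proposition 6.1 (a)]{DarpoKringeland21}, the algebra $N_{e,1}$, which is the trivial extension of the linearly oriented quiver of type $A_e$, has a $(2e-1)$-cluster tilting module with exactly one non-projective indecomposable summand. By what we have just shown, this summand lies at the boundary. The modules at the boundary form one $\Omega$-orbit, so each of them has the same property. Hence $\Lambda\oplus X$ is $(2e-1)$-cluster tilting, and (2) holds.
\end{proof}

\begin{remark}
Neither assumption on $X$ can be removed from Theorem~\ref{thm:count}. Over the connected self-injective algebra with radical square zero and $e\geq2$ simple modules, $\Lambda\oplus X$ is $e$-cluster tilting for any simple module $X$. Here $\sEnd_\Lambda(X)=k$, but $\nu X\not\cong X$ and (c) fails. The $1$-cluster tilting module over $k[x]/(x^3)$ is stable under $\nu$, and (c) fails again.
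\end{remark}

\section{Algebras with one projective-injective module}
In this section we prove the following

\begin{theorem}\label{thm:local}
Let $\Gamma$ be a positively graded higher Auslander algebra with $s$ simple modules and exactly one indecomposable projective-injective module. If the Cartan matrix of $\Gamma$ is symmetric, then $\gl\Gamma=2$ and $\Gamma$ is the Auslander algebra of $k[x]/(x^s)$.
\end{theorem}

We first derive symmetries of the graded Cartan matrix. They determine the Hilbert series of the underlying local algebra, and we then recover its multiplication.

Put $n=d+1=\gl\Gamma$ and $r=s-1\geq1$. Let $e_0,\ldots,e_r$ be the primitive idempotents of $\Gamma_0$, numbered so that the injective module $D(\Gamma e_0)$ is projective. Put
\[
\Lambda=e_0\Gamma e_0,\qquad M_i=e_i\Gamma e_0,\qquad M=M_0\oplus\cdots\oplus M_r .
\]
Then $\Lambda=M_0$ is a graded local algebra with $\Lambda_0=k$ and $\Lambda\neq k$. The graded $\Lambda$-module $M$ is $d$-cluster tilting, and $\Gamma=\End_\Lambda(M)$ as a graded algebra.
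The degree shift is given by $V(j)_i=V_{i+j}$. Recall that two indecomposable graded modules which are isomorphic as modules differ by a degree shift \cite{GordonGreen82}.

\subsection{The graded Cartan matrix}
For a matrix $A$ of rational functions in $t$, we put $A^*(t)=A(t^{-1})^{T}$. Let $C=(C_{ij})_{0\leq i,j\leq r}$, where $C_{ij}\in\Z[t]$ is the Hilbert series of $\Hom_\Lambda(M_i,M_j)$.
The minimal graded projective resolutions of the simple $\Gamma$-modules provide an inverse of $C$ over $\Z[t]$. Since $C(0)$ is the identity matrix, we obtain Wilson's equality \cite{Wilson83}
\begin{equation}\label{eq:det}
\det C=1 .
\end{equation}

By (I2), there are indices $\iota$ and $\sigma(i)\neq\iota$ and integers $N$ and $L_i$ with
\[
D\Lambda\cong M_\iota(N),\qquad\tau_dM_i\cong M_{\sigma(i)}(-L_i)\quad(1\leq i\leq r)
\]
as graded modules. Let $Q_\bullet$ be the minimal graded projective resolution of $M_i$, where $i\geq1$. Since $\Ext^j_\Lambda(M_i,M)=0$ for $0<j<d$, we have an exact sequence
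\begin{multline*}
0\to\Hom_\Lambda(M,\tau_dM_i)\to\Hom_\Lambda(M,\nu Q_d)\to\cdots\\
\cdots\to\Hom_\Lambda(M,\nu Q_0)\to D\Hom_\Lambda(M_i,M)\to0 .
\end{multline*}
We also have $D\Hom_\Lambda(M_0,M)\cong\Hom_\Lambda(M,D\Lambda)$. Let $\epsilon_0,\ldots,\epsilon_r$ be the standard column vectors. Taking Hilbert series, we find Laurent polynomials $\beta_i$ such that
\begin{equation}\label{eq:columns}
C^*\epsilon_0=t^{-N}C\epsilon_\iota,\qquad C^*\epsilon_i=(-1)^nt^{L_i}C\epsilon_{\sigma(i)}+\beta_i\,C\epsilon_\iota\quad(1\leq i\leq r).
\end{equation}

\begin{lemma}\label{lem:L}
The algebra $\Lambda$ is self-injective with socle in degree $N\geq1$, and $n$ is even. There is an integer $L$ such that $\tau_dM_i\cong M_i(-L)$ for $1\leq i\leq r$.
\end{lemma}
\begin{proof}
The matrix $C(1)$ is symmetric and invertible. So (\ref{eq:columns}) gives $\epsilon_0=\epsilon_\iota$ and $\epsilon_i=(-1)^n\epsilon_{\sigma(i)}+\beta_i(1)\epsilon_\iota$. Hence $\iota=0$, $\sigma(i)=i$ and $n$ is even. In particular $D\Lambda\cong\Lambda(N)$.

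It remains to compare the $L_i$. The functor $\tau_d$ is an autoequivalence of the stable category of graded modules, and it commutes with suspension and degree shift. It identifies the finite-dimensional graded space $\sHom(M_i,M_j[l])$ with its own shift by $L_i-L_j$. So this space vanishes for all $l$ if $L_i\neq L_j$.
If the $L_i$ were not all equal, we could thus write $M_1\oplus\cdots\oplus M_r=X'\oplus X''$, where $X'$ and $X''$ are non-zero and generate mutually orthogonal thick subcategories of the stable category. By (I1), the stable category is the product of these two subcategories. The simple module $k$ lies in one of them. But by (\ref{eq:topsoc}), both $\sHom(X',k)$ and $\sHom(X'',k)$ are non-zero, a contradiction.
\end{proof}

Put $K=N+L$. We separate the index $0$ from the others and write
\[
C=\begin{pmatrix}c&b\\ b'&A\end{pmatrix},\qquad Z=A-c^{-1}b'b .
\]
Here $c$ is the Hilbert series of $\Lambda$, $b$ is a row vector and $b'$ is a column vector. By (\ref{eq:det}) we have $\det Z=c^{-1}$. The matrix $G=Z^{-1}$ is the lower right block of $C^{-1}$, so its entries are polynomials.

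\begin{lemma}\label{lem:symmetries}
We have $c=t^Nc^*$, $b'=t^Nb^*$, $G=t^LG^*$ and $N=rL$. The vector $b$ does not vanish at any complex root of $c$, and $c$ divides $1-t^K$.
\end{lemma}
\begin{proof}
Put $\beta=(\beta_1,\ldots,\beta_r)$. By Lemma~\ref{lem:L}, the equations (\ref{eq:columns}) read
\[
c^*=t^{-N}c,\qquad b^*=t^{-N}b',\qquad (b')^*=t^Lb+c\beta,\qquad A^*=t^LA+b'\beta .
\]
The second and third give
\begin{equation}\label{eq:beta}
c\beta=t^{-N}(1-t^K)\,b .
\end{equation}
Therefore $A^*=t^LA+(1-t^K)c^{-1}b^*b$, and
\[
Z^*=A^*-c^{-1}b^*b=t^LA-t^Kc^{-1}b^*b=t^LZ .
\]
Thus $G=t^LG^*$. Taking determinants, we get $c=t^{rL}c^*$ and hence $N=rL$. In particular $L$ and $K$ are positive.
By (\ref{eq:det}), the first row $(c\ \ b)$ of $C$ vanishes nowhere. The last assertion now follows from (\ref{eq:beta}).
\end{proof}

\subsection{The Hilbert series}
We locate the roots of $c$ by following the signature of a Hermitian matrix along the unit circle. This is the idea behind the Levine--Tristram signature in knot theory \cite{Levine69}.

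\begin{proposition}\label{prop:Hilbert}
We have $c=1+t^L+t^{2L}+\cdots+t^{rL}$.
\end{proposition}
\begin{proof}
For $\theta\in\mathbb R$ we evaluate at $t=e^{\mathrm i\theta}$ and put
\[
\gamma(\theta)=e^{-\mathrm iN\theta/2}c,\qquad H(\theta)=e^{-\mathrm iL\theta/2}G .
\]
By Lemma~\ref{lem:symmetries}, the function $\gamma$ is real, its zeros are simple and lie among the points $\theta_m=2\pi m/K$, and $H(\theta)$ is a Hermitian $r\times r$ matrix with determinant $\gamma(\theta)$. Away from the zeros we have
\begin{equation}\label{eq:inverse}
H(\theta)^{-1}=e^{\mathrm iL\theta/2}A-\frac{e^{\mathrm iK\theta/2}}{\gamma(\theta)}\,b^*b ,
\end{equation}
and the number $p(\theta)$ of positive eigenvalues of $H(\theta)$ is locally constant.

Call $m$ {\em singular} if $\gamma(\theta_m)=0$. Let $m$ be singular. As the determinant has a simple zero, the kernel of $H(\theta_m)$ is one-dimensional. So exactly one eigenvalue $\lambda(\theta)$ tends to zero as $\theta\to\theta_m$. Taking traces in (\ref{eq:inverse}), we get
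\[
\frac1{\lambda(\theta)}=(-1)^{m+1}\frac{\|b(e^{\mathrm i\theta_m})\|^2}{\gamma(\theta)}+O(1).
\]
The numerator is positive by Lemma~\ref{lem:symmetries}. Hence $p$ jumps by $(-1)^{m+1}\sgn\gamma'(\theta_m)$ at $\theta_m$.

Suppose that $m$ and $m+1$ are both singular. Then $\theta_m$ and $\theta_{m+1}$ are consecutive simple zeros of $\gamma$, so $\gamma'$ has opposite signs at these points. Thus the two jumps of $p$ are equal. Since $0\leq p\leq r$, a sequence of consecutive singular integers has length at most $r$.

We have $K=(r+1)L$. The integers $0$ and $K$ are not singular, because $c(1)=\dim\Lambda$. Exactly $N=rL$ of the integers $1,\ldots,K-1$ are singular. The remaining $L-1$ integers cut them into $L$ possibly empty sequences of consecutive integers. Each of these must then have length exactly $r$. So the non-singular integers are the multiples of $r+1$. Since $c(0)=1$, we conclude that $c=(1-t^K)/(1-t^L)$.
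\end{proof}

\subsection{The multiplication}
Erdmann--Holm \cite{ErdmannHolm08} showed that a cluster tilting module over a self-injective algebra forces the syzygies of each module to have bounded dimension. In the graded setting, rigidity improves this to periodicity.

\begin{lemma}\label{lem:periodic}
There is an integer $m\geq1$ such that $\Omega^{nm}k\cong k(-mK)$ as graded $\Lambda$-modules.
\end{lemma}
\begin{proof}
We work in the stable category of graded $\Lambda$-modules. By Lemma~\ref{lem:L}, the triangle autoequivalence $F=\tau_d(-)(L)$ fixes each $M_i(j)$ up to isomorphism.
Multiplying a finite graded projective resolution of the $\Gamma$-module $\Hom_\Lambda(M,k)$ by $e_0$, we get an exact sequence
\[
0\to T_q\to\cdots\to T_0\to k\to0
\]
in which each $T_l$ is a direct sum of modules $M_i(j)$. So $k$ is an iterated extension of $T_0,T_1[1],\ldots,T_q[q]$, and so is $F^jk$ for each $j$. Fix graded modules representing these $q+1$ objects. Then each $F^jk$ is represented by an iterated extension of the fixed modules. These representatives all have the same Hilbert series.

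The graded module $k$ has no self-extensions of degree zero, and so the same holds for the representatives. By Voigt's lemma \cite{Gabriel75}, they have open orbits in the variety of graded modules with this Hilbert series. There are only finitely many open orbits, so $F^mk\cong k$ for some $m\geq1$. Finally, $\tau_d=\nu\Omega^n$ and $\nu k\cong k(N)$ give $F^mk\cong(\Omega^{nm}k)(mK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:Hilbert}, we may divide the grading of $\Lambda$ by $L$. Then $\Lambda=\Lambda_0\oplus\cdots\oplus\Lambda_r$ with one-dimensional components. Take $m$ as in Lemma~\ref{lem:periodic} and write $nm=2j$. We have
\begin{equation}\label{eq:period}
\Omega^{2j}k\cong k(-m(r+1)).
\end{equation}
Choose $0\neq x\in\Lambda_1$ and let $a$ be minimal with $x^a=0$. Then $2\leq a\leq r+1$. The subalgebra $R=k[x]/(x^a)$ is a complement to the ideal $\Lambda_{\geq a}$, so it is a graded retract of $\Lambda$. Hence $\Tor^R_{2j}(k,k)$, which is one-dimensional and lies in degree $ja$, is a summand of $\Tor^\Lambda_{2j}(k,k)$. By (\ref{eq:period}) we get
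\begin{equation}\label{eq:ja}
ja=m(r+1).
\end{equation}

We claim that if a graded $\Lambda$-module $Y$ vanishes in degrees $<p$, then $\Omega^2Y$ vanishes in degrees $<p+a$.
Indeed, let $Q_1\to Q_0\to Y$ be a minimal graded projective presentation. The algebra $\Lambda$ agrees with the polynomial ring $k[x]$ in degrees $<a$. So, in degrees $<p+a$, the modules $Q_0$ and $Q_1$ agree with free $k[x]$-modules, and $\Omega Y$ agrees with a graded $k[x]$-submodule of the first, with the same minimal generators. This submodule is free. Thus $Q_1\to\Omega Y$ is bijective in degrees $<p+a$, which proves the claim.

Starting from $\Omega k$, we find that $\Omega^{2j-1}k$ vanishes in degrees $<(j-1)a+1$. On the other hand, the projective cover of $\Omega^{2j-1}k$ is the injective hull of $\Omega^{2j}k\cong k(-ja)$, so it is generated in degree $ja-r$. Hence
\[
ja-r\geq(j-1)a+1,
\]
that is, $a\geq r+1$. It follows that $\Lambda=R=k[x]/(x^s)$. Now (\ref{eq:ja}) gives $j=m$, so $n=2$ and $d=1$. Therefore $M$ is an additive generator of the module category of $\Lambda$, and $\Gamma$ is its Auslander algebra.
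\end{proof}

\subsection{Two simple modules}
If $s=2$, the two extreme values of the defect coincide, and the assumption on the Cartan matrix is automatic.

\begin{corollary}\label{cor:two}
Let $\Gamma$ be a connected algebra of finite global dimension with two simple modules and a non-zero projective-injective module. Assume that $\Gamma$ is positively graded or gendo-symmetric. Then $\Gamma$ is the path algebra of type $A_2$ or the Auslander algebra of $k[x]/(x^2)$.
\end{corollary}
\begin{proof}
The algebra $\Gamma$ is not semisimple, hence not self-injective, and so it has defect one. By Proposition~\ref{prop:defectone} we have $\dom\Gamma=\gl\Gamma$.
If this number is one, then $\Gamma$ is the path algebra of a quiver with two vertices and parallel arrows. It has a projective-injective module only if there is exactly one arrow.

Otherwise $\Gamma$ is a higher Auslander algebra, and $\Gamma=\End_\Lambda(\Lambda\oplus X)$ with $\Lambda\neq k$ local and $X$ indecomposable. The Cartan determinant of $\Gamma$ is $\pm1$ \cite{Eilenberg54}. If $X\cong D\Lambda$, then a row of the Cartan matrix is divisible by $\dim\Lambda>1$, which is impossible. Since $\Lambda\oplus X$ is a cogenerator, it follows that $\Lambda$ is self-injective. So
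\[
\dim\Hom_\Lambda(X,\Lambda)=\dim X=\dim\Hom_\Lambda(\Lambda,X),
\]
and the Cartan matrix is symmetric. In the positively graded case we apply Theorem~\ref{thm:local}. In the gendo-symmetric case, Theorem~\ref{thm:classification} shows that $\Lambda$ is the Brauer tree algebra with one edge and multiplicity one, which is $k[x]/(x^2)$.
\end{proof}

\end{document}
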